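# Gaussian decay of the one-body function of a mobile impurity at finite temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the static one-body function of a mobile impurity in a one-dimensional gas of free fermions at finite temperature. In the McGuire model this function is an average of exponentially decaying Fredholm determinants. We show that the exponentials cancel in the average and that the decay is Gaussian. For any impurity mass and either sign of the coupling, we prove two-sided Gaussian bounds with optimal constants and find the exact large-distance amplitude. For equal masses we reduce the function to an integral of a single determinant, valid also for attraction, and obtain asymptotics uniform in the coupling up to the impenetrable limit. At low temperature the function factorizes into the ground-state one and a Gaussian set by the polaron mass. This determines the shape of the peak of the momentum distribution.

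## I. Introduction

Cold-atom experiments can follow impurities moving through a one-dimensional gas [1]. Their momentum distribution is measurable, and its peak reflects the large-distance behavior of the impurity's one-body function. The basic solvable example is the McGuire model [2], in which the impurity has the same mass as the surrounding free fermions. Determinant formulas are known for its ground-state one-body function [3,4] and for the Green's function of an injected impurity [5].

Gamayun, Panfil and Sant'Ana [6] found the thermal one-body function $\rho_T(x)$ for repulsive coupling, as an integral of Fredholm determinants over the spin rapidity. With heuristic effective form factors they derived an exponential decay at each fixed rapidity, and they described $\rho_T$ as an average of these exponentials. The same authors later related the thermal and injection Green's functions through a refined Kubo–Martin–Schwinger relation [7].

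Complete expansions are available for individual determinants of this kind [8,9], and recent work treats their time-dependent versions [10]. Thermal effects on an impurity have also been studied in a Luttinger liquid [11]. To our knowledge, none of these works determines the decay of $\rho_T$ itself, after the rapidity has been integrated out.

Here we determine this decay. It is Gaussian, so $\rho_T$ has no exponential tail at any coupling or positive temperature. We first prove this directly from the Hamiltonian, for any impurity mass. We then use integrability to obtain explicit formulas at strong coupling and at low temperature. These equal-mass results take the exact representation of Ref. [6] as their input, but do not use its asymptotic analysis.

Section II defines the model and recalls that representation. Section III gives the bounds and the large-distance asymptotics. Section IV treats low temperatures and the momentum distribution, and Section V concludes. The proofs are in Appendices A–D.

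## II. The model and the correlation functions

We set $\hbar$, $k_B$ and the fermion mass to one, and consider

$$
H=\frac{P_{\rm imp}^2}{2M}+\sum_j\frac{P_j^2}{2}+g\sum_j\delta(x_j-x_{\rm imp}).\tag{1}
$$

The gas has inverse temperature $\beta=1/T$, chemical potential $\mu$ and fugacity $z=e^{\beta\mu}$. With $\varepsilon(q)=q^2/2-\mu$, we write

$$
\sigma(q)=\frac1{1+e^{\beta\varepsilon(q)}},\qquad n=\int\frac{dq}{2\pi}\,\sigma,\qquad n_2=\int\frac{dq}{2\pi}\,\sigma^2 .\tag{2}
$$

On a ring of length $L\to\infty$, the normalized one-body function is

$$
\rho_T(x)=\lim_{L\to\infty}\frac{{\rm Tr}\,\big(e^{-\beta(H-\mu N)}e^{iP_{\rm imp}x}\big)}{{\rm Tr}\,e^{-\beta(H-\mu N)}} .\tag{3}
$$

It is even, and we take $x\ge0$. Let $\Delta F$ be the change of the grand potential when $g$ is switched on. We define $Y$ by

$$
\rho_T(x)=e^{\beta\Delta F}e^{-Mx^2/2\beta}\,Y(x),\qquad Y(0)=e^{-\beta\Delta F}.\tag{4}
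$$

We now state the result of Ref. [6], which holds for $M=1$ and $g>0$. Operators act on $L^2(\mathbb R,dq/2\pi)$, and $(f\otimes f')(q,q')=f(q)f'(q')$. Put $u_\pm(q)=e^{\pm iqx/2}$ and, for complex $k$,

$$
t(q)=\frac{k-q}{k-q+ig},\qquad \omega(q)=\frac{g}{(k-q)(k-q+ig)},\qquad
w(k)=\exp\Big[-\!\int\!\frac{dq}{2\pi}\,\omega\ln(1-\sigma)\Big].\tag{5}
$$

Here $t$ is the two-body transmission amplitude. Define further

$$
\begin{gathered}
A(q,q')=\frac{(k-q)u_-(q)u_+(q')-(k-q')u_+(q)u_-(q')}{q-q'},\\
d_\zeta=\det\big[1+(A+\zeta\,u_+\otimes u_+)\sigma\omega\big],\qquad R(k,x)=d_1-d_0 .
\end{gathered}\tag{6}
$$

Then

$$
\rho_T(x)=\frac{\int d\lambda\,w(k)R(k,x)}{\int d\lambda\,w(k)R(k,0)},\qquad k=\lambda-\frac{ig}2 .\tag{7}
$$

To compare with Ref. [6], note that its spin rapidity is $\Lambda=2\lambda/g$. Its phase shift obeys $\cot\delta=2(\lambda-q)/g$ and $\sin^2\delta=g\omega/4$. The complex conjugate of its fixed-$\Lambda$ function is $gR/2$, and its weight $e^{-\beta\mathcal F_0}$ becomes $w$ after an integration by parts. Its $\beta$ is half of ours and its $\mu$ is twice ours.

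We will use the projector $\Pi$ on an interval of length $x$, with kernel $\Pi(q,q')=2\sin[(q-q')x/2]/(q-q')$. In terms of it,

$$
A=-i(k-q)\Pi-u_+\otimes u_-=-i\Pi\,(k-q')-u_-\otimes u_+ .
$$

## III. Gaussian bounds and long-distance asymptotics

### A. Arbitrary mass

For every $M>0$, real $g$, $T>0$ and $x$,

$$
\boxed{\;e^{-\beta(gn-\Delta F)}\ \le\ e^{Mx^2/2\beta}\rho_T(x)\ \le\ 1\;}\tag{8}
$$

Both constants are optimal. The upper one is attained at $x=0$. The lower one is attained as $x\to\infty$, where

$$
\rho_T(x)=e^{-\beta(gn-\Delta F)}\,e^{-Mx^2/2\beta}\Big[1+\frac{\beta^2g^2}{x}\Big(n-\frac{n_2}2\Big)+o(1/x)\Big].\tag{9}
$$

These statements are proved in Appendix A. We use the displaced path integral of Ref. [12], together with Hölder's inequality in the manner of Gaussian domination [13].

The mechanism is simple. The impurity must travel a distance $x$ in imaginary time $\beta$, so its mean velocity is

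$$
v=x/\beta .
$$

A fast impurity averages over the density fluctuations and feels only the mean field $gn$. A similar effect occurs for an infinitely heavy impurity dragged in real time [14].

Equation (8) implies that all the exponentials in the numerator of Eq. (7) cancel. The fixed-rapidity asymptotics of Ref. [6] are not contradicted, but their decay rates do not govern the tail of $\rho_T$.

### B. Integration over the spin rapidity

From now on $M=1$. The cancellation can be made explicit by moving $k$ into the upper half-plane. In Appendix B we show that for every real $g$ and any $\kappa>\max(0,-g)$,

$$
e^{-x^2/2\beta}\,Y(x)=\sqrt{\frac\beta{2\pi}}\int_{{\rm Im}\,k=\kappa}dk\;e^{ikx-\beta k^2/2}\,w(k)\,D(k,x),\tag{10}
$$

$$
D(k,x)=\det\big[1+\Pi\,\sigma(t-1)+(u_+\otimes u_-)\,\sigma\omega\big].\tag{11}
$$

All $q$ integrals, including the one in $w$, run over the real line. A bare Boltzmann factor has appeared, as the relation of Ref. [7] suggests it should.

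Unlike Eq. (7), this formula also covers attraction. At $x=0$ it gives

$$
e^{-\beta\Delta F}=\sqrt{\frac\beta{2\pi}}\int_{{\rm Im}\,k=\kappa}dk\;e^{-\beta k^2/2}\,w(k)\Big[1+\int\frac{dq}{2\pi}\,\sigma\omega\Big].\tag{12}
$$

As a check, the term of first order in $z$ is $-(z/\sqrt2)\,[1-e^{\beta g^2/4}{\rm erfc}(g\sqrt\beta/2)]$. This is the two-body virial coefficient, and for $g<0$ it includes the bound state of energy $-g^2/4$.

### C. Asymptotics uniform in the coupling

Equation (9) needs $x\gg\beta|g|$, so it says nothing about the impenetrable limit. To remove this restriction we put $k=p+iv$ in Eq. (10) and define

$$
\begin{gathered}
h(y)=\int\frac{dq}{2\pi}\,e^{-iqy}\ln\big[1+\sigma(t-1)\big],\\
\Phi(k)=\ln w(k)+x\,h(0)+\int_0^\infty dy\,h(y)\big[y\,h(-y)+e^{iky}\big].
\end{gathered}\tag{13}
$$

Fix $\beta$, $\mu$ and $g_0\ge0$. Appendix C proves that, for some $c>0$ and uniformly in $-g_0\le g<\infty$,

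$$
Y(x)=\big[1+O(e^{-cx})\big]\sqrt{\frac\beta{2\pi}}\int dp\;e^{-\beta p^2/2+\Phi(p+iv)} .\tag{14}
$$

This expression contains no determinant and captures all power corrections. To evaluate it, let

$$
s=\frac{\beta g}{x+\beta g},\qquad h_s(y)=\int\frac{dq}{2\pi}\,e^{-iqy}\ln(1-s\sigma),\qquad n_s=\int\frac{dq}{2\pi}\frac{(1-s)\sigma}{1-s\sigma}.\tag{15}
$$

Then, with the same uniformity,

$$
\boxed{\;\rho_T(x)=\exp\Big[\beta\Delta F-\frac{x^2}{2\beta}+x\,h_s(0)+\int_0^\infty\! y\,h_s(y)^2dy-\frac{\beta s^2n_s^2}2\Big]\Big[1+O\Big(\frac{|s|}x\Big)\Big]\;}\tag{16}
$$

If $\mathcal P(z)$ denotes the pressure of the gas, then $h_s(0)=\beta[\mathcal P((1-s)z)-\mathcal P(z)]$, and $n_s$ is the density at fugacity $(1-s)z$. Thus each fermion crossed by the impurity has its fugacity multiplied by the transmission amplitude $1-s=v/(v+g)$.

At fixed $g$, Eq. (16) reproduces Eq. (9), including the $1/x$ term. That term is therefore obtained by two independent methods. In the opposite limit $g\to\infty$ we have $s=1$, and

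$$
\rho_T(x)=\exp\Big[\beta\Delta F+\int_0^\infty y\,h_1(y)^2dy\Big]\,e^{-x^2/2\beta-\beta\mathcal Px}\,\big[1+O(1/x)\big].\tag{17}
$$

The extra factor $e^{-\beta\mathcal Px}$ is the cost of emptying the interval that an impenetrable impurity has to cross. Equation (16) describes the whole crossover between the two forms, which takes place at $x\sim\beta g$.

## IV. Low temperatures and the momentum distribution

The error estimates in Eqs. (9), (14) and (16) hold at fixed temperature. Low temperatures need a separate analysis, and they are also where the approximation of Ref. [6] loses accuracy.

Fix $g>0$ and $\mu=k_F^2/2>0$. Let $\rho_0(x)$ be the ground-state function [4]. It equals $R(k,x)/R(k,0)$ at $\lambda=0$, with $\sigma$ replaced by the Fermi step. In Appendix D we prove that, as $T\to0$,

$$
\boxed{\;\sup_x\Big|\rho_T(x)-\rho_0(x)\,e^{-m_*Tx^2/2}\Big|=O\big(\sqrt T\,\ln\beta\big)\;}\tag{18}
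$$

where

$$
m_*=\frac2\pi\,\frac{\vartheta^2}{\vartheta-\sin\vartheta\cos\vartheta},\qquad\vartheta=\arctan\frac{2k_F}g ,\tag{19}
$$

is McGuire's effective mass [2]. The decay at $x\sim\sqrt\beta$ is therefore Gaussian with the polaron mass, while the far tail (9) has the bare mass.

We turn to the momentum distribution $n_{\rm imp}(k)=\pi^{-1}\int_0^\infty dx\,\cos(kx)\,\rho_T(x)$. For any mass, coupling and $T>0$, Eq. (8) shows that it is an entire function of $k$ and that

$$
e^{-\beta(gn-\Delta F)}\le\sqrt{2\pi MT}\;n_{\rm imp}(0)\le1 .\tag{20}
$$

In the setting of Eq. (18), Appendix D also gives, uniformly in real $k$,

$$
n_{\rm imp}(k)=\frac1\pi\int_0^\infty dx\,\cos(kx)\,\rho_0(x)\,e^{-m_*Tx^2/2}+O(\ln^{3/2}\beta).\tag{21}
$$

The first term is the ground-state distribution convolved with a Maxwell distribution of mass $m_*$.

We now quote one more result. Ref. [4] found $\rho_0(x)\simeq\mathcal A\,x^{-\nu}$ at large $x$, with $\nu=2(1/2-\vartheta/\pi)^2<1/2$ and an explicit amplitude $\mathcal A$. Inserting this in Eq. (21) and writing $\eta=(1-\nu)/2$, we obtain

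$$
n_{\rm imp}(k)=\frac{\mathcal A\,\Gamma(\eta)}{2\pi}\Big(\frac2{m_*T}\Big)^{\eta}\,{}_1F_1\Big(\eta;\frac12;-\frac{k^2}{2m_*T}\Big)+o(T^{-\eta}).\tag{22}
$$

The peak has width of order $\sqrt{m_*T}$ and height proportional to $T^{-\eta}$. Its shape gives access to both the polaron mass and the exponent $\nu$.

## V. Conclusions

The thermal one-body function of a single impurity lies between two multiples of the free Gaussian, whatever the mass and the coupling. For equal masses we found its large-distance form uniformly up to infinite repulsion. For repulsive coupling we also found its low-temperature form uniformly in the distance.

Equations (8), (9) and (20) follow from the Hamiltonian alone. The other results rest on Eq. (7), and Eq. (22) also uses the ground-state asymptotics of Ref. [4]. We have not treated real-time correlations, or the crossover between the effective and bare masses at low temperature. These are natural next steps.

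## Appendix A: Path integral of the impurity

In the appendices, $C$ and $c$ denote positive constants that may change from line to line.

### 1. Convergent series

We write the impurity propagator as a Wiener integral and expand in $g$. This gives

$$
{\rm Tr}\,\big(e^{-\beta(H-\mu N)}e^{iP_{\rm imp}x}\big)=LZ_0\sqrt{\frac M{2\pi\beta}}\sum_{l\in\mathbb Z}e^{-M(x+lL)^2/2\beta}\,Y_L(x+lL),
$$

$$
Y_L(x)=\sum_{j\ge0}(-g)^j\!\!\int\limits_{0<\tau_1<\dots<\tau_j<\beta}\!\!d^j\tau\;\mathbb E\,\big\langle\hat n(X_{\tau_j},\tau_j)\cdots\hat n(X_{\tau_1},\tau_1)\big\rangle_0 .\tag{A1}
$$

Here $Z_0$ and $\langle\cdot\rangle_0$ refer to the free gas, and $\hat n=\psi^\dagger\psi$ is its density. The path is $X_\tau=v\tau+B_\tau$, where $B$ is a Brownian bridge of variance $\tau(1-\tau/\beta)/M$.

Let $K_0=H_{\rm gas}-\mu N$. Let $\Delta_1,\dots,\Delta_j$ be the cyclic time gaps, which sum to $\beta$. In each gap we use

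$$
\psi(y)\,e^{-\Delta K_0}\psi^\dagger(y')=e^{-\Delta K_0/2}\,\psi(f_y)\psi^\dagger(f_{y'})\,e^{-\Delta K_0/2},\qquad f_y=e^{-\Delta\varepsilon/2}\delta_y .
$$

The smeared fields have norm $\|f_y\|$, and $\|f_y\|^2\le C\Delta^{-1/2}$ for $L\ge1$. Hölder's inequality for traces, with exponents $2\beta/\Delta_i$, then gives

$$
|\langle\hat n\cdots\hat n\rangle_0|\le C^j\prod_{i=1}^j\Delta_i^{-1/2}\tag{A2}
$$

for arbitrary positions. Hence the $j$th term of Eq. (A1) is at most $(C|g|)^j/\Gamma(1+j/2)$, uniformly in $L$ and in the path.

By Wick's theorem the correlators converge as $L\to\infty$. Dominated convergence gives $Y_L\to Y$, and the terms with $l\ne0$ disappear. This establishes Eq. (4). It also shows that $Y$ is entire in $g$, and bounded uniformly in $x$ for bounded $g$.

### 2. The two bounds

Let $H_b$ be $H$ with $x_{\rm imp}$ replaced by $x_{\rm imp}+b$. All the $H_b$ are unitarily equivalent, so Hölder's inequality gives

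$$
\Big|{\rm Tr}\prod_{i=1}^Je^{-(\beta/J)(H_{ix/J}-\mu N)}\Big|\le{\rm Tr}\,e^{-\beta(H-\mu N)} .
$$

The left side has the expansion (A1) for a closed bridge shifted by a staircase approximation of $v\tau$. We divide by the common prefactor, send $L\to\infty$, and then send $J\to\infty$ using Eq. (A2). The result is $Y(x)\le Y(0)$, which is the upper bound in Eq. (8).

For the lower bound, confine the gas between hard walls at $\pm L$. Equation (A2) and the limiting correlators are unchanged. The gas is now described by a positive measure on nonintersecting closed Brownian paths $x_i(\tau)$ [15]. The series (A1) becomes $\mathbb E\,e^{-g\mathcal L}$, where

$$
\mathcal L=\sum_i\int_0^\beta\delta(x_i(\tau)-X_\tau)\,d\tau\ \ge0
$$

and the average now includes the gas. These generating functions converge for all $g$. Therefore $Y=\mathbb E\,e^{-g\mathcal L}$ also holds in the limit, for a random variable with mean $\beta n$. Jensen's inequality gives $Y\ge e^{-\beta gn}$, which completes the proof of Eq. (8).

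### 3. Large distances

Put $\xi=\mathcal L-\beta n$. By Wick's theorem, the moments of $\xi$ are sums over permutations without fixed points. Up to a sign, a line spanning a time $\tau$ and a distance $y$ carries $G_\tau(y)$ if it runs forward in time and $G_{\beta-\tau}(y)$ if it runs backward. Here

$$
G_\tau(y)=\int\frac{dq}{2\pi}(1-\sigma)\,e^{-\tau\varepsilon+iqy}=e^{\tau\mu}\gamma_\tau(y)-S_\tau(y),
$$

where $\gamma_\tau$ is the centered Gaussian density of variance $\tau$ and $S_\tau$ is the Fourier transform of $\sigma e^{-\tau\varepsilon}$. Since $\sigma$ is analytic in a strip, $|S_\tau(y)|\le Ce^{-c|y|}$ for $0\le\tau\le\beta$. Also $G_\beta=S_0$.

The variance is

$$
\mathbb E\,\xi^2=2\int_0^\beta d\tau\,(\beta-\tau)\,\mathbb E\big[G_\tau(X_\tau)G_{\beta-\tau}(X_\tau)\big].
$$

The region $\tau>\beta/2$ is exponentially small in $v$. For $\tau\le\beta/2$ the factor $G_{\beta-\tau}$ is bounded and continuous, and we treat the two parts of $G_\tau$ separately.

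In the first part, $\mathbb E\,\gamma_\tau(X_\tau)=\gamma_{b\tau}(v\tau)$ with $b=1+(1-\tau/\beta)/M$. We rescale $\tau$ by $v^{-2}$, so that $G_{\beta-\tau}\to n$. Since $\int_0^\infty\gamma_{b\tau}(v\tau)\,d\tau=1/v$ for any constant $b$, this part gives $2\beta n/v$.

In the second part we rescale $\tau$ by $v^{-1}$, and the bound $\mathbb E\,e^{-c|X_\tau|}\le Ce^{-cv\tau}$ provides domination. This part gives $-(2\beta/v)\int_0^\infty S_0(y)^2dy=-\beta n_2/v$. Hence

$$
\mathbb E\,\xi^2=\frac\beta v\,(2n-n_2)+o(1/v).\tag{A3}
$$

We also need the fourth moment. The $2/5$-Hölder norm of $B$ has moments of all orders. So it is at most $v^{1/10}/2$, except on an event of probability $O(v^{-2})$. By Eq. (A2), that event contributes $O(v^{-2})$.

On the remaining paths, a line of duration $\tau\ge v^{-3/2}$ spans a distance $y\ge v\tau/2$. Every backward line is then bounded by a constant. Moreover, every line is bounded by a function of $\tau$ whose integral is $O(v^{-3/4})$.

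Each cycle contains a backward line, which we replace by its constant bound. Integrating the other lines in turn shows that a cycle with $j$ vertices is $O(v^{-3(j-1)/4})$. Therefore $\mathbb E\,\xi^4=O(v^{-3/2})$.

Taylor's formula and Hölder's inequality now give

$$
\Big|\mathbb E\,e^{-g\xi}-1-\frac{g^2}2\mathbb E\,\xi^2\Big|\le\frac{|g|^3}6\,(\mathbb E\,\xi^4)^{3/4}\big(\mathbb E\,e^{4|g\xi|}\big)^{1/4}=O(v^{-9/8}).
$$

The last average is bounded because $Y$ is bounded at coupling $-4|g|$. Together with Eq. (A3), this proves Eq. (9).

## Appendix B: Deformation of the rapidity contour

Choose $a>0$ such that $|\sigma(q)|\le\sigma_*<1$ for $|{\rm Im}\,q|\le a$. In this strip $\sigma$ and $\ln(1-\sigma)$ are analytic and have Gaussian decay. We first take $g>0$.

At fixed $x$, and for $q,q'$ in the strip,

$$
|\omega(q)A(q,q')|\le C\big(|t(q)-1|+|\omega(q)|\big).
$$

Every term in the Fredholm series of $R$ has one row proportional to $\omega\,u_+\otimes u_+$. By Hadamard's inequality the series converges and $R=O(|k|^{-2})$, provided the $q$ contour stays a fixed distance from the poles $k$ and $k+ig$. Under the same condition $w$ and $D$ are bounded. These estimates justify the contour shifts below.

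Take $0<2\kappa<\min(a,g/2)$. In the numerator of Eq. (7), move all $q$ contours up to ${\rm Im}\,q=2\kappa$. Then move $k$ from ${\rm Im}\,k=-g/2$ to ${\rm Im}\,k=\kappa$. No pole is crossed.

Now return the $q$ contours to the real axis. The residue of $\omega$ at $q=k$ is $i$, so the measure $\omega\,dq/2\pi$ acquires a unit point mass at $k$. This has two effects. The weight becomes $w(k)/(1-\sigma(k))$. The measure $\sigma\omega\,dq/2\pi$ in $d_\zeta$ acquires a point mass $\sigma(k)$.

The determinant is affine in this mass, because two equal rows give zero. It is therefore enough to compute it for mass zero and mass one. For the kernel $\mathcal B=A+\zeta u_+\otimes u_+$ we have

$$
1+\mathcal B(k,k)=\zeta e^{ikx},\qquad\mathcal B(q,k)=\mathcal B(k,q)=u_+(k)\,[\zeta u_+(q)-u_-(q)].
$$

For mass one, the Schur complement formula gives

$$
\zeta e^{ikx}\det\big[1+(A+u_+\otimes u_-+u_-\otimes u_+-\zeta^{-1}u_-\otimes u_-)\,\sigma\omega\big].
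$$

The last term in the kernel has rank one, so this expression is affine in $\zeta$. Its slope is $e^{ikx}D$, by the second form of $A$ in Section II and the identity $-i(k-q)\omega=t-1$.

Using $\sigma(k)/(1-\sigma(k))=ze^{-\beta k^2/2}$, we conclude that the numerator of Eq. (7) equals

$$
\int_{{\rm Im}\,k=\kappa}dk\;w(k)\Big[R(k,x)+z\,e^{ikx-\beta k^2/2}D(k,x)\Big],
$$

with all $q$ contours real. The product $wR$ is analytic and $O(|k|^{-2})$ for ${\rm Im}\,k\ge\kappa$, so its integral vanishes. In the second term $\kappa$ can be moved to any positive value.

This proves Eq. (10) for $g>0$, up to a factor independent of $x$. Appendix C shows, from the definitions of $w$ and $D$ alone, that $e^{x^2/2\beta}$ times the right side of Eq. (10) tends to $e^{-\beta gn}$. By Eq. (9), $Y$ has the same limit, so the factor is one.

Finally, at fixed $\kappa$ the right side of Eq. (10) is analytic in the disc $|g|<\kappa$. The left side is entire in $g$ by Appendix A. The identity therefore extends to $g\le0$.

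## Appendix C: Asymptotics of the determinant

Let $g\ge-g_0$, $v\ge2(g_0+a)$ and $k=p+iv$. All estimates below are uniform in $g$ and in real $p$. We have

$$
t-1=-\frac s{1+i\theta},\qquad\theta=\frac{q-p}{g+v},\qquad g+v\ge\frac v2 .
$$

In the strip $|{\rm Im}\,q|\le a$ this gives $|t-1|\le\min(1,2|s|)$. The symbol $\varphi=1+\sigma(t-1)$ therefore obeys $|\varphi-1|\le\sigma_*<1$. In particular it has no winding, and $|h(y)|\le C|s|e^{-a|y|}$.

### 1. Wiener–Hopf factorization

We represent functions as $\int\hat f(y)e^{iqy}dy$, so that $\Pi$ restricts $\hat f$ to $|y|<x/2$. Write $\varphi=\varphi_+\varphi_-$ with

$$
\varphi_\pm(q)=\exp\int_{\pm y>0}h(y)\,e^{iqy}dy .
$$

Expanding the exponentials shows that $\varphi_\pm-1$, $\varphi_\pm^{-1}-1$ and $(\varphi_-/\varphi_+)^{\pm1}-1$ have transforms of size $O(|s|e^{-c|y|})$.

The Wiener–Hopf version of the Borodin–Okounkov identity [16] applies to such symbols. It reads

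$$
\det[1+\Pi(\varphi-1)]=\exp\Big[x\,h(0)+\int_0^\infty y\,h(y)h(-y)\,dy\Big]\det(1-\mathsf H_+\mathsf H_-).
$$

Here $\mathsf H_\pm$ act on $L^2(0,\infty)$, and their kernels are the transforms of $(\varphi_-/\varphi_+)^{\pm1}-1$ evaluated at $\pm(x+y+y')$. Their Hilbert–Schmidt norms are $O(|s|e^{-cx})$, so the last determinant is $1+O(|s|e^{-cx})$.

The rank-one term in Eq. (11) multiplies this by

$$
1+\int\frac{dq}{2\pi}\,u_-\sigma\omega\,\Psi,\qquad\text{where}\quad[1+\Pi(\varphi-1)]\Psi=u_+ .
$$

Try $\Psi_0=u_+/\varphi_-$. The function $\varphi\Psi_0-u_+=u_+(\varphi_+-1)$ is supported on $y>x/2$, so $\Pi$ annihilates it. Hence

$$
[1+\Pi(\varphi-1)]\Psi_0=u_++(1-\Pi)(\Psi_0-u_+).
$$

The last term is supported on $y<-x/2$ and has norm $O(|s|e^{-cx})$. Since $\|\Pi(\varphi-1)\|\le\sigma_*$, the same bound holds for $\Psi-\Psi_0$. Using $\sigma\omega=i(\varphi-1)/(k-q)$, the rank-one factor becomes, up to this error,

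$$
1+\int\frac{dq}{2\pi i}\,\frac{\varphi_+-1/\varphi_-}{q-k}=\varphi_+(k).
$$

As $\varphi_+(k)$ is bounded away from zero, we obtain

$$
w(k)D(k,x)=e^{\Phi(k)}\big[1+O(|s|e^{-cx})\big].\tag{C1}
$$

### 2. Integration over $p$

For all real $\theta$,

$$
\ln\varphi=\ln(1-s\sigma)+\frac{i\theta s\sigma}{1-s\sigma}+O(|s|\sigma\theta^2).
$$

Since $\sigma$ is even and $x/(g+v)=\beta(1-s)$, this gives

$$
x\,h(0)=x\,h_s(0)-i\beta p\,s\,n_s+O\big(|s|(1+p^2)/x\big).
$$

Both $\ln w(k)$ and $\int_0^\infty h\,e^{iky}dy$ are $O(|s|/v)$. Shifting the $q$ contour within the strip also gives $h(y)-h_s(y)=O(|s|(1+|p|)e^{-a|y|}/v)$. Therefore

$$
\Phi=x\,h_s(0)+\int_0^\infty y\,h_s^2\,dy-i\beta p\,s\,n_s+O\big(|s|(1+p^2)/x\big).
$$

On the line $k=p+iv$ we have $ikx-\beta k^2/2=-x^2/2\beta-\beta p^2/2$. For large $x$ this Gaussian dominates the exponential of the error term, which then contributes $O(|s|/x)$.

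The Gaussian average of $e^{-i\beta psn_s}$ is $e^{-\beta s^2n_s^2/2}$, which is bounded away from zero. This proves Eq. (16). It also shows that the average of $|e^\Phi|$ is at most a constant times the modulus of the average of $e^\Phi$. Thus Eq. (C1) implies Eq. (14).

At fixed $g$ we have $s=O(1/x)$ and

$$
x\,h_s(0)=-\beta gn+\frac{\beta^2g^2}x\Big(n-\frac{n_2}2\Big)+O(x^{-2}).
$$

The other two $s$-dependent terms in the exponent of Eq. (16) are $O(x^{-2})$. This gives the limit used in Appendix B.

## Appendix D: The low-temperature limit

Here $k=\lambda-ig/2$ with real $\lambda$, so that $|t|=1$ and $0<\omega\le4/g$. Constants depend only on $g$ and $\mu$.

### 1. The operators are contractions

Introduce the unit vectors $f_\pm=\sqrt g\,u_\pm/(k-q)$. Distributing the factor $\omega=g/|k-q|^2$ between the two sides of the kernel (6), we find $d_\zeta=\det\mathcal T_\zeta$, where

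$$
\mathcal T_\zeta=1-\sigma+\sqrt\sigma\,U_\zeta\sqrt\sigma,\qquad U_\zeta=1+\Pi(t-1)-|f_+\rangle\langle f_+|+\zeta|f_+\rangle\langle f_-| .
$$

Let $\Theta_\pm$ project on $y>\pm x/2$, so that $\Pi=\Theta_--\Theta_+$. The function $t^{-1}$ is a single Blaschke factor of the upper half-plane. Consequently $t^{-1}\Theta_\pm t=\Theta_\pm-|f_\pm\rangle\langle f_\pm|$, and

$$
U_\zeta=(1-\Theta_-)+\Pi t+t^{-1}\Theta_+t+\zeta|f_+\rangle\langle f_-| .
$$

For $\zeta=1$ the four terms are partial isometries with mutually orthogonal initial spaces and mutually orthogonal ranges. Hence $\|U_\zeta\|\le1$ for $\zeta=0,1$. By the Cauchy–Schwarz inequality, $\|\mathcal T_\zeta\|\le1$ for any integrable filling $0\le\sigma\le1$.

Let ${\rm adj}\,\mathcal T=(\det\mathcal T)\,\mathcal T^{-1}$, extended by continuity. Its norm is the product of all singular values of $\mathcal T$ except the smallest. Thus $|d_\zeta|\le1$ and $\|{\rm adj}\,\mathcal T_\zeta\|\le1$, and

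$$
|R(k,x)|=\big|\langle\sqrt\sigma f_-|\,{\rm adj}\,\mathcal T_0\,|\sqrt\sigma f_+\rangle\big|\le\int\frac{dq}{2\pi}\,\sigma\omega .\tag{D1}
$$

### 2. Dependence on the filling

Put $\mathcal K=U_\zeta-1$. With respect to the measure $dq/2\pi$,

$$
\frac{\delta d_\zeta}{\delta\sigma(q)}=d_\zeta\,\mathcal K(q,q)-\big(\mathcal K\sqrt\sigma\;{\rm adj}\,\mathcal T_\zeta\,\sqrt\sigma\,\mathcal K\big)(q,q).
$$

We have $\Pi(q,q)=\|\Pi(q,\cdot)\|^2=x$ and $|f_\pm|^2\le4/g$, so this derivative is bounded by $C(1+x)$.

Now interpolate linearly between $\sigma$ and the Fermi step $\chi$, for which $\int|\sigma-\chi|\,dq=O(T)$. Writing $R^0(\lambda,x)$ for $R$ evaluated with $\chi$, we get

$$
R(k,x)=R^0(\lambda,x)+O\big((1+x)T\big).\tag{D2}
$$

### 3. Dependence on the rapidity

For the filling $\chi$ we work on $L^2(-k_F,k_F)$ and write $\mathcal T_\zeta=1+\Sigma(t-1)+F$, with $\Sigma=\chi\Pi\chi$. The rank-one operator $F$ and its derivative $\partial_\lambda F$ have trace norms bounded uniformly in $x$ and $\lambda$. Since $\partial_\lambda t=i\omega t$,

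$$
\partial_\lambda\mathcal T_\zeta-i\,\mathcal T_\zeta\Sigma\omega=i(t-1)\Sigma(1-\Sigma)\omega+i[\Sigma,t](1-\Sigma)\omega+\partial_\lambda F-iF\Sigma\omega .
$$

The function $t$ is rational of degree one, so $[\Sigma,t]$ has rank at most two and a uniformly bounded trace norm. The positive operator $\Sigma(1-\Sigma)$ has trace at most $C\ln(2+x)$, as direct integration of the sine kernel shows. The right side therefore has trace norm $O(\ln(2+x))$.

Using $\partial_\lambda d_\zeta={\rm Tr}({\rm adj}\,\mathcal T_\zeta\;\partial_\lambda\mathcal T_\zeta)$, we find

$$
\partial_\lambda d_\zeta=ix\,Q'(\lambda)\,d_\zeta+O(\ln(2+x)),\qquad Q'(\lambda)=\int\frac{dq}{2\pi}\,\chi\omega=R^0(\lambda,0).
$$

Take $Q(0)=0$, so that $Q$ is real and odd. Integrating over $\lambda$ gives

$$
R^0(\lambda,x)=e^{iQ(\lambda)x}\,Q'(0)\,\rho_0(x)+O\big(|\lambda|\ln(2+x)\big).\tag{D3}
$$

### 4. Integration over the rapidity

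We have $-\ln(1-\sigma)=-\beta\varepsilon\chi+\ln(1+e^{-\beta|\varepsilon|})$, and the last term has integral $O(T)$. Hence, uniformly in $\lambda$,

$$
w=e^{-\beta E(\lambda)}[1+O(T)],\qquad E(\lambda)=\int\frac{dq}{2\pi}\,\varepsilon\chi\omega .
$$

The function $-E$ is the convolution of an even unimodal function with a Lorentzian. So $E$ is even and strictly increasing in $|\lambda|$. Direct evaluation gives

$$
Q'(0)=\frac{2\vartheta}\pi,\qquad E''(0)=\frac2\pi(\vartheta-\sin\vartheta\cos\vartheta)>0,\qquad\frac{Q'(0)^2}{E''(0)}=m_* .
$$

By Eq. (D1), the region $|\lambda|>1$ makes an exponentially small relative contribution to the weights in Eq. (7). On $|\lambda|\le1$ we apply Laplace's method. The normalized weight is within $O(T)$, in total variation, of a centered Gaussian of variance $T/E''(0)$. Its first and third absolute moments are $O(T^{1/2})$ and $O(T^{3/2})$.

We insert Eqs. (D2) and (D3) in Eq. (7) and use $Q(\lambda)=Q'(0)\lambda+O(\lambda^3)$. The result is

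$$
\rho_T(x)=\rho_0(x)\,e^{-m_*Tx^2/2}+O\big((1+x)T+\sqrt T\ln(2+x)\big).\tag{D4}
$$

Let $x_1=C\sqrt{\beta\ln\beta}$ with $C$ large. For $x\le x_1$, the error in Eq. (D4) is $O(\sqrt T\ln\beta)$ and its integral over $x$ is $O(\ln^{3/2}\beta)$. For $x>x_1$ we use $0\le\rho_T\le e^{-x^2/2\beta}$ from Eq. (8) and $|\rho_0|\le1$ from Eq. (D1). Both terms in Eq. (18) are then $O(T)$, and their integrals are $O(1)$. This proves Eqs. (18) and (21).
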